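\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\hL}{\hat{\varphi}_L}
\newcommand{\hR}{\hat{\varphi}_R}
\newcommand{\ip}[2]{\langle #1 | #2 \rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\adj}{adj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Intersection numbers of twisted cocycles as global residues,\\ for poles of any order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
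\end{center}

\begin{abstract}\noindent
The intersection number of two twisted cocycles with logarithmic poles is a global residue at the critical points of the twist.
For higher poles this residue is only the first term of an infinite series.
In this article I show that modulo a prime power the intersection number is again a single global residue, in any number of variables, for matrix-valued connections and for poles of any order.
The formula holds whenever both pairings can be reduced modulo the prime.
I also give a finite formula in characteristic zero, and a regularisation which covers arbitrary polynomials and arbitrary exponents.
No fibration, no reduction to simple poles and no algebraic extension is needed.
\end{abstract}

% -----------------------------------------------------------------------------
\section{Introduction}

The intersection pairing of twisted cohomology \cite{CM,AK} yields quadratic relations between hypergeometric integrals, and it projects Feynman integrals onto master integrals \cite{MM}.
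It is defined by an integral, but its values are rational functions of the data, and one would like to obtain them by rational operations.

Global residues serve this purpose well.
Mizera \cite{Mizera} expressed the intersection number of logarithmic forms on a complement of hyperplanes as a global residue at the critical points.
Weinzierl \cite[Theorem 7]{Weinzierl} proved such a formula for a matrix-valued connection in one variable, provided that the connection and both forms have simple poles.
He combined it with the recursion of \cite{Thesis,Frellesvig} into an algorithm for several variables.
This algorithm needs non-degenerate critical points, a non-singular sequence of fibrations, bases in which all connection matrices have simple poles, and the right number of zeros of their determinants.
These are assumptions (2)--(5) of \cite{Weinzierl}.

Later work went in two directions.
Refs.~\cite{FP,Brunello,BCM} handle higher poles by polynomial division, but keep the fibration.
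The methods without a fibration either solve differential equations \cite{MT,Chestnov} or expand the intersection number for large exponents \cite{MP,MH}.
The coefficients of this expansion are Saito's higher residue pairings \cite{Saito}, and Matsubara-Heo \cite{MH} proved that the first one is exact for logarithmic forms.
Recently, ref.~\cite{BCP} determined the first two coefficients in the limit of vanishing analytic regulators, under non-degeneracy assumptions.
To my knowledge, no exact formula of finite length in terms of multivariate global residues was known for general forms.

This paper provides one.
For a twist $u$ put $\nabla_j=\partial_j+\partial_j\ln u$ and $\Psi_j=u^{-1}\partial_j^Nu$. The formula reads
\begin{equation}\label{intro}
 \ip{\varphi_L}{\varphi_R}\;\equiv\;(-1)^n\Res\frac{\hR\,\nabla_1^{N-1}\cdots\nabla_n^{N-1}\hL}{\Psi_1\cdots\Psi_n}\pmod N .
\end{equation}
For $N=1$ the right-hand side is the familiar expression for logarithmic forms.
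There are three results:
\begin{enumerate}
\item A single residue. Eq.~(\ref{intro}) and its matrix version hold for all powers $N$ of a prime $\ell$, as soon as both pairings are defined modulo $\ell$. This is decided by counting critical points (theorem~\ref{thm_main}). If the exponents along the boundary are generic, it is the case for all but finitely many $\ell$ (theorem~\ref{thm_primes}). One such prime determines the intersection number exactly.
\item A finite formula in characteristic zero. For a non-resonant twist the intersection number is an explicit linear combination of finitely many global residues (theorem~\ref{thm_zero}).
\item The general case. For arbitrary polynomials and arbitrary complex exponents, every intersection number which is defined at all is an explicit limit of a rational expression in such residues (theorem~\ref{thm_general}). None of the assumptions (1)--(5) of \cite{Weinzierl} remains.
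\end{enumerate}
For $N=\ell$ the $\Psi_j$ are the components of the classical $p$-curvature \cite{Katz}.
The idea that in positive characteristic twisted cohomology with irrational exponents lives on the critical locus appears in work on the Knizhnik--Zamolodchikov equations \cite{VV}; see also \cite{TV}.
The use of a residue of $\nabla_1^{-1}\cdots\nabla_n^{-1}\hL$ is due to Saito \cite{Saito}.
Our main task is to compare this residue, taken modulo $N$, with the integral over $\C$.

Sections~\ref{s_notation} and~\ref{s_residue} fix the notation and recall global residues.
Section~\ref{s_delta} constructs a map over an arbitrary ring and identifies it over $\C$.
Section~\ref{s_local} inverts the same map by a residue.
The three results are proved in sections~\ref{s_main}, \ref{s_zero} and~\ref{s_general}.
Section~\ref{s_algorithm} states the algorithm, section~\ref{s_examples} contains examples and section~\ref{s_conclusions} concludes.

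% -----------------------------------------------------------------------------
\section{Notation and definitions}
\label{s_notation}

Let $\K\subset\C$ be a finitely generated field.
Indeterminates, such as kinematic variables or generic exponents, are regarded as algebraically independent complex numbers.
Let $p=p_1\cdots p_m\in\K[z_1,\dots,z_n]$ be non-zero and put $X=\{p\neq0\}\subset\C^n$.
Let $\Omega=\sum_j\Omega_jdz_j$, where the $\Omega_j$ are $r\times r$-matrices over $\K[z,1/p]$.
On row vectors $\hL$ and column vectors $\hR$ we set
\begin{equation}
 \nabla_j\hL=\partial_j\hL+\hL\Omega_j,\qquad \nabla_j^\vee\hR=\partial_j\hR-\Omega_j\hR .
\end{equation}
Throughout, the $\nabla_j$ commute and the connection has regular singularities in the sense of \cite{Deligne}.
The entries of $\Omega$ may have poles of any order.
This setting contains the Gauss--Manin connections which occur in the recursion of \cite{Weinzierl}.
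It also contains the \emph{scalar case}
\begin{equation}
 r=1,\qquad \Omega=\omega=\sum_j\omega_jdz_j=d\ln u,\qquad u=\prod_ip_i^{\gamma_i},\qquad\gamma_i\in\K .
\end{equation}
Replacing $\Omega$ by $-\Omega^T$ exchanges left and right, so every statement has a dual version.

Let $\Lambda$ be a commutative ring over which $p$ and the commuting operators $\nabla_j$ are defined. We put
\begin{equation}
 P=\Lambda[z],\quad A=P[1/p],\quad H_\Lambda=A^r\Big/\sum_j\nabla_jA^r,\quad H^\vee_\Lambda=A^r\Big/\sum_j\nabla^\vee_jA^r .
\end{equation}
We write $A_\Lambda$ if the ring has to be specified.
The modules $H_\Lambda$ and $H_\Lambda^\vee$ are cokernels, so they commute with any change of $\Lambda$.
As in \cite{Weinzierl}, vectors are identified with forms by
$\varphi_L=\hL\,dz_n\wedge\dots\wedge dz_1$ and $\varphi_R=\hR\,dz_1\wedge\dots\wedge dz_n$.
By the comparison theorem \cite[II.6]{Deligne}, $H_\C$ and $H_\C^\vee$ are the $n$-th twisted cohomology groups of smooth forms on $X$. We put
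\begin{equation}
 \nu=\max\left(\dim H_\C,\dim H^\vee_\C\right).
\end{equation}

A smooth $\nabla$-closed $n$-form $\eta$ with compact support in $X$ defines the linear form
\begin{equation}
 \lambda_\eta(\varphi_R)=\frac{1}{(2\pi i)^n}\int_X\eta\wedge\varphi_R .
\end{equation}
By Poincar\'e duality this identifies the compactly supported cohomology $H_c^n$ with the dual space of $H^\vee_\C$.
We call a form \emph{admissible} if it is cohomologous to a closed form with compact support.
If $\varphi_L$ and $\varphi_R$ are admissible and $\eta$ represents $\varphi_L$, the intersection number is $\ip{\varphi_L}{\varphi_R}=\lambda_\eta(\varphi_R)$.
By Stokes' theorem it does not depend on $\eta$.
We say that \emph{the pairing exists} if $H^n_c\to H_\C$ is bijective.
In this case all forms are admissible, and we obtain a perfect pairing of two spaces of dimension $\nu$.

By resolution of singularities and \cite[II.5]{Deligne} there is a \emph{logarithmic model}.
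This is a smooth projective variety $\bar X\supset X$ whose boundary $E=\sum E_\alpha$ has simple normal crossings, together with a vector bundle $V$ on $\bar X$ to which the connection extends with logarithmic poles.
The eigenvalues of the residues $\mathrm{res}_\alpha$ along the $E_\alpha$ are the \emph{local exponents}.
In the scalar case we take $V$ trivial. The model then exists over $\K$, and the local exponents are
\begin{equation}
 \sigma_\alpha=\sum_i\gamma_i\operatorname{ord}_{E_\alpha}p_i .
\end{equation}
For $r>1$ we enlarge $\K$ so that the model and its local exponents are defined over $\K$. This only serves the proofs.
For a divisor $B=\sum b_\alpha E_\alpha$ let $W(B)$ be the de Rham complex of logarithmic forms with values in $V(B)$.
The following lemma is standard \cite[\S2]{EV}.

\begin{lemma}\label{lem_log}
Let the model be defined over a Noetherian ring $S$, with $\bar X$ smooth and $E$ a relative normal crossing divisor.
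Then $\mathrm{res}_\alpha-b_\alpha$ is homotopic to zero on $W(B)/W(B-E_\alpha)$.
If $\sigma-k$ is a unit of $S$ for every local exponent $\sigma$ and every large integer $k$, then $H_S$ is finitely generated.
\end{lemma}
\begin{proof}
The homotopy is the contraction with $t\partial_t$, where $t$ is a local equation of $E_\alpha$.
Along $E_\alpha$ this logarithmic vector field is independent of the coordinates.
Under the second assumption the inclusions $W(kE)\subset W((k+1)E)$ are therefore quasi-isomorphisms for large $k$.
Their union is the de Rham complex of the affine scheme $X$.
Hence $H_S={\mathbb H}^n(\bar X,W(kE))$ for large $k$, and this module is finitely generated because $\bar X$ is projective.
\end{proof}

% -----------------------------------------------------------------------------
\section{The global residue over a ring}
\label{s_residue}

Let $\Lambda$ be an Artinian local ring, for example a field or $\Z/\ell^s$.
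Let $f_1,\dots,f_n\in A$ be such that $A/(f)$ is a finite $\Lambda$-module.
By the Cayley--Hamilton theorem there are monic polynomials $g_j\in\Lambda[z_j]$ of degree $d_j\ge1$ with
\begin{equation}\label{def_g}
 g_j=\sum_ka_{jk}f_k,\qquad a_{jk}\in A .
\end{equation}
The Artinian ring $P/(g)$ is the product of $A/(g)$ and of a ring in which $p$ is nilpotent.
For $h\in A$ let $\tilde h\in P$ be the polynomial of degree less than $d_j$ in each $z_j$ whose components in this product are $h\det(a)$ and $0$.
Grothendieck's residue of $h\,dz_1\wedge\dots\wedge dz_n$ with respect to the ordered sequence $f_1,\dots,f_n$ is
\begin{equation}\label{def_res}
 \Res\frac{h}{f_1\cdots f_n}=\mbox{coefficient of }z_1^{d_1-1}\cdots z_n^{d_n-1}\mbox{ in }\tilde h .
\end{equation}
It is computed inside $\Lambda$. Over $\C$ it is the sum of the local residues at the common zeros of the $f_j$ in $X$.

Let $\theta_1,\dots,\theta_n$ be symbols which anticommute with each other and with all one-forms.
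For $I\subset\{1,\dots,n\}$ let $f_I$ and $\theta_I$ be the products over $j\in I$, taken in decreasing order.
The \v{C}ech complex
\begin{equation}
 C(f)=\bigoplus_IA[1/f_I]\,\theta_I\qquad\mbox{with differential }\sum_j\theta_j
\end{equation}
computes the local cohomology of $A$ at the zeros of $f$.
Since $A$ is Cohen--Macaulay of dimension $n$, this cohomology is concentrated in degree $n$.
We use two standard facts, see \cite[III.9]{Hartshorne} and \cite[\S7]{Lipman}.
First, eq.~(\ref{def_res}), applied to powers of the $f_j$, defines a linear form on $H^n(C(f))$ which is independent of all choices and vanishes on derivatives.
Secondly, the natural map $H^n(C(f))\to H^n(C(g))$ is given by the transformation law
\begin{equation}\label{trafo}
 \frac{h}{f_1\cdots f_n}\;\longmapsto\;\frac{h\det(a)}{g_1\cdots g_n}.
\end{equation}

% -----------------------------------------------------------------------------
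\section{Forgetting the support over an arbitrary ring}
\label{s_delta}

In this section we describe the map $H_c^n\to H_\C$ in a way which makes sense over every ring $\Lambda$.

A \emph{Weyl module} is a $P$-module with commuting $\Lambda$-linear operators $\partial_j$ which obey the Leibniz rule.
For a bounded complex $C$ of Weyl modules, let $\DR(C)$ be the complex of forms in $dz_1,\dots,dz_n$ with coefficients in $C[1/p]^r$.
Its differential is that of $C$ plus $\sum_jdz_j\nabla_j$.
In particular, $\DR(P)=\DR(A)$ is the twisted de Rham complex and $H^n\DR(P)=H_\Lambda$.

Suppose that $C$ has cohomology only in degree $n$.
Localisation is exact, so filtering by the degree in the $dz_j$ gives
\begin{equation}\label{flat}
 H^k\DR(C)=0\ \ (k<n),\qquad
 H^n\DR(C)=\left\{s\in H^n(C)[1/p]^r\;:\;\nabla_1s=\dots=\nabla_ns=0\right\}.
\end{equation}
This identification is natural in $C$. It sends a cocycle to the class of its component without any $dz_j$.

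Let $L^I$ be the ring of formal series $\sum_{k\in\Z^n}c_kz^k$ over $\Lambda$ in which all exponents are bounded above and $k_j\ge0$ for $j\notin I$.
We form the complex $L=\bigoplus_IL^I\theta_I$ with differential $\sum_j\theta_j$.
Sorting the monomials by the set $J=\{j:k_j<0\}$ splits $L$ into a direct sum of complexes of $\Lambda$-modules.
The summand for $J$ has the same term at every $I\supset J$, so it is exact unless $J=\{1,\dots,n\}$.
Thus $L$ has cohomology only in degree $n$, and
\begin{equation}
 H^n(L)=P^*=\Hom_\Lambda(P,\Lambda).
\end{equation}
Here a series $s$ acts on $q\in P$ by taking the coefficient $s(q)$ of $(z_1\cdots z_n)^{-1}$ in $qs$. In particular $(\partial_js)(q)=-s(\partial_jq)$.

Let $\lambda$ be a linear form on $H^\vee_\Lambda$. We view it as a row vector with entries in $A^*=\Hom_\Lambda(A,\Lambda)$.
The equations $\lambda\circ\nabla_j^\vee=0$ then read $\nabla_j\lambda=0$.
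Restriction to polynomials gives a map of Weyl modules $A^*\to P^*[1/p]$, which takes $\lambda$ to a flat vector $s_\lambda\in P^*[1/p]^r$.
By eq.~(\ref{flat}) this is a class in $H^n\DR(L)$.
We apply the projection $L\to L^\emptyset=P$ and obtain a linear map
\begin{equation}
 \delta_\Lambda:\ \Hom_\Lambda(H_\Lambda^\vee,\Lambda)\longrightarrow H_\Lambda .
\end{equation}
A ring homomorphism $\Lambda\to\Lambda'$ can be applied to all coefficients in this construction. Hence
\begin{equation}\label{basechange}
 \delta_{\Lambda'}(\lambda\otimes1)=\delta_\Lambda(\lambda)\otimes1 .
\end{equation}

\begin{proposition}\label{prop_complex}
Every closed $n$-form $\eta$ with compact support in $X$ satisfies $\delta_\C(\lambda_\eta)=(-1)^n[\eta]$.
In particular, the pairing exists if and only if $\delta_\C$ is bijective, and then
\begin{equation}\label{inverse}
 \ip{\varphi_L}{\,\cdot\,}=(-1)^n\,\delta_\C^{-1}[\varphi_L].
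\end{equation}
\end{proposition}
\begin{proof}
Let $U_I^R\subset\C^n$ be the set where $|z_j|>R$ for all $j\in I$, and let ${\mathcal E}^{0,\bullet}$ denote smooth forms in the $d\bar z_j$. Put
\[
 F=\bigoplus_I\;\varinjlim_{R\to\infty}{\mathcal E}^{0,\bullet}(U_I^R)\,\theta_I\qquad\mbox{with differential }\bar\partial+\sum_j\theta_j .
\]
The sets $U_I^R$ are Stein, so $F$ is quasi-isomorphic to its subcomplex of holomorphic functions.
We split their Laurent series according to $J$ as above.
This shows that $F$ has cohomology only in degree $n$, and that $H^n(F)\subset P^*$ consists of the convergent series.
The same holds for the subcomplex $L_{\rm conv}\subset L$ of series which converge on $U_I^R$ for some $R$.
Hence $L_{\rm conv}\to F$ is a quasi-isomorphism.

A $(0,n)$-form $\zeta$ with compact support in $\C^n$ is a cocycle of $F$.
It differs by a coboundary from $s\,\theta_n\cdots\theta_1$ for some convergent series $s$.
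To find $s$, choose cut-off functions $\chi_j(z_j)$ with compact support which equal $1$ on a sufficiently large disc.
Replace each $\theta_I$ by $\prod_{j\notin I}\chi_j\cdot\bigwedge_{j\in I}\bar\partial\chi_j$, keeping the order of the factors.
This substitution fixes $\zeta$, produces forms with compact support and turns the differential of $F$ into $\bar\partial$.
For $q\in P$ and $d^nz=dz_1\wedge\dots\wedge dz_n$, Stokes' theorem now gives
\begin{equation}\label{moments}
 \int\zeta\wedge q\,d^nz=\int s\,\bar\partial\chi_n\wedge\dots\wedge\bar\partial\chi_1\wedge q\,d^nz=(-2\pi i)^ns(q).
\end{equation}

The form $\eta$, extended by zero, is a cocycle of $\DR(F)$. Its component without any $dz_j$ is its $(0,n)$-part.
By eq.~(\ref{moments}) it corresponds to the flat vector $(-1)^ns_{\lambda_\eta}$.
Therefore $\eta$ is cohomologous in $\DR(F)$ to a cocycle $c$ of $\DR(L_{\rm conv})$ with the same flat vector.
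We project to $I=\emptyset$ and restrict to $X$.
This shows that $\eta$ is cohomologous, among smooth forms on $X$, to the projection of $c$.
By definition the latter represents $(-1)^n\delta_\C(\lambda_\eta)$.
\end{proof}

% -----------------------------------------------------------------------------
\section{Localisation}
\label{s_local}

We now invert $\delta_\Lambda$ by a residue, provided that each $\nabla_j$ is invertible away from a hypersurface.

\begin{proposition}\label{prop_local}
Let $\Lambda$ and $f_1,\dots,f_n$ be as in section~\ref{s_residue}.
Assume that $\nabla_j$ is bijective on $A[1/f_I]^r$ whenever $j\in I$.
Then $H^k\DR(A)=0$ for $k<n$. For every $\hL\in A^r$ the formula
\begin{equation}\label{def_lambda}
 \lambda(\varphi_R)=\Res\left(\psi\,\hR\right),\qquad\psi=\nabla_1^{-1}\cdots\nabla_n^{-1}\hL,
\end{equation}
defines a linear form on $H_\Lambda^\vee$ with $\delta_\Lambda(\lambda)=[\varphi_L]$. In particular, $\delta_\Lambda$ is surjective.
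\end{proposition}
\begin{proof}
For $I\neq\emptyset$ the complex $\DR(A[1/f_I])$ is the Koszul complex of commuting operators, one of which is bijective. It is therefore exact.
So the projection $\DR(C(f))\to\DR(A)$ is a quasi-isomorphism, and the vanishing follows from eq.~(\ref{flat}).

The differential of $\DR(C(f))$ is $\sum_j(dz_j\nabla_j+\theta_j)$. Consider
\[
 c=\left(dz_n+\theta_n\nabla_n^{-1}\right)\cdots\left(dz_1+\theta_1\nabla_1^{-1}\right)\hL .
\]
The $j$-th term of the differential annihilates the $j$-th factor and anticommutes with the others. Hence $c$ is a cocycle.
It projects to $\varphi_L$, and its component without any $dz_j$ is $\psi\,\theta_n\cdots\theta_1$.
Thus $\psi$ is flat in $H^n(C(f))^r$. As the residue vanishes on derivatives, $\lambda$ vanishes on the image of each $\nabla_j^\vee$.

Replacing the $f_j$ by powers, we may write $\psi=h/(f_1\cdots f_n)$ with $h\in A^r$.
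Choose $g_j$ as in eq.~(\ref{def_g}), and let $C(f,g)$ be the \v{C}ech complex of all $2n$ elements.
We have maps of complexes of Weyl modules
\[
 C(f)\longleftarrow C(f,g)\longrightarrow C(g)\longrightarrow L[1/p].
\]
The first two are projections. The third expands $1/g_j$ in powers of $1/z_j$, which is possible because $g_j$ is monic.
All three commute with the projections to $A$, and the first is a quasi-isomorphism because $g_j\in(f)$.
By eq.~(\ref{trafo}) the class of $\psi$ is carried to that of $\tilde h/(g_1\cdots g_n)$.
By eq.~(\ref{def_res}) its image in $P^*[1/p]^r$ is $q\mapsto\Res(q\psi)$, which is $s_\lambda$.
The naturality of eq.~(\ref{flat}) gives $\delta_\Lambda(\lambda)=[\varphi_L]$.
\end{proof}

% -----------------------------------------------------------------------------
\section{The intersection number modulo a prime power}
\label{s_main}

Let $\cO$ be a discrete valuation ring with fraction field $\K$, uniformiser $\pi$ and residue field $\kappa$ of characteristic $\ell>0$.
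We assume that $p$ and $\Omega$ are defined over $\cO$ and that $p\not\equiv0$ modulo $\pi$.
The typical example is $\K=\Q(y_1,\dots,y_t)$, where the $y_i$ include the exponents, with the ring $\cO=\Z[y]_{(\ell)}$ of fractions whose denominator is not divisible by $\ell$.
We define matrices by
\begin{equation}\label{def_Psi}
 \Psi_j^{(0)}=1,\qquad\Psi_j^{(k+1)}=\partial_j\Psi_j^{(k)}+\Psi_j^{(k)}\Omega_j .
\end{equation}

\begin{lemma}\label{lem_power}
Modulo $N$ the operator $\nabla_j^N$ is right multiplication by $\Psi_j^{(N)}$. This holds on $A^r$ and on all its localisations.
\end{lemma}
\begin{proof}
The commutator $[\nabla_j^N,z_k]$ equals $N\nabla_j^{N-1}$ for $k=j$ and $0$ otherwise.
Modulo $N$ the operator $\nabla_j^N$ thus commutes with all polynomials, and hence with the inverses of those which are invertible.
It is therefore determined by its values on the constant basis vectors, which are the rows of $\Psi_j^{(N)}$.
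\end{proof}

The \emph{critical locus modulo $\ell$} is the set of common zeros of $\det\Psi_1^{(\ell)},\dots,\det\Psi_n^{(\ell)}$ on $\{p\neq0\}$ over the algebraic closure of $\kappa$.
Suppose that it is finite, and let $N$ be a power of $\ell$.
Lemma~\ref{lem_power} gives $\Psi_j^{(N)}\equiv(\Psi_j^{(\ell)})^{N/\ell}$ modulo $\ell$.
Hence the residue with respect to the $\det\Psi_j^{(N)}$ is defined over $\cO/N$. We put
\begin{equation}\label{def_mu}
 Q=A_\kappa^r\Big/\sum_jA_\kappa^r\,\Psi_j^{(\ell)},\qquad\mu=\ell^{-n}\dim_\kappa Q .
\end{equation}
In the scalar case, with the $p_i$ and $\gamma_i$ defined over $\cO$, Jacobson's formula gives
\begin{equation}\label{Jacobson}
 \Psi_j^{(\ell)}\equiv\omega_j^\ell+\partial_j^{\ell-1}\omega_j\equiv\sum_i\left(\gamma_i^\ell-\gamma_i\right)\left(\frac{\partial_jp_i}{p_i}\right)^\ell\pmod\ell .
\end{equation}
So $\mu$ is the number of critical points, counted with multiplicity, of the twist with exponents $(\gamma_i^\ell-\gamma_i)^{1/\ell}$.
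We can now state the main result.

\begin{theorem}\label{thm_main}
Assume that the critical locus modulo $\ell$ is finite. Then $\mu\le\nu$, and the following are equivalent:
\begin{itemize}
\item[(a)] $\mu=\nu$;
\item[(b)] the pairing exists, and $\ip{\varphi_L}{\varphi_R}\in\cO$ for all forms defined over $\cO$.
\end{itemize}
If they hold, then for all such forms and every power $N$ of $\ell$ we have, with $\Psi_j=\Psi_j^{(N)}$,
\begin{equation}\label{main}
 \ip{\varphi_L}{\varphi_R}\equiv(-1)^n\Res
 \frac{\left(\nabla_1^{N-1}\cdots\nabla_n^{N-1}\hL\right)\adj\Psi_1\cdots\adj\Psi_n\;\hR}{\det\Psi_1\cdots\det\Psi_n}\pmod N .
\end{equation}
\end{theorem}
\begin{proof}
Let $\Lambda=\cO/N$ and $f_j=\det\Psi_j$.
By lemma~\ref{lem_power}, $\nabla_j$ is bijective once $f_j$ is inverted, and $\nabla_j^{-1}v=(\nabla_j^{N-1}v)\Psi_j^{-1}$.
Multiplication by $\Psi_j$ commutes with all $\nabla_k$, since it equals $\nabla_j^N$.
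Thus proposition~\ref{prop_local} applies, and the right-hand side of eq.~(\ref{main}) is $(-1)^n\lambda(\varphi_R)$ with $\lambda$ as in eq.~(\ref{def_lambda}).
The proposition also applies over $\kappa$.
There it applies to the dual connection as well, because $\partial_j^\ell(\hL\hR)=0$ shows that $(\nabla_j^\vee)^\ell=-\Psi_j^{(\ell)}$.

\emph{Step 1: $\dim H_\kappa=\dim H^\vee_\kappa=\mu$.}
The operators $z_j$ and $\nabla_j$ act on the finite-dimensional space $Q$, with $\nabla_j^\ell=0$ and $H_\kappa=Q/\sum_j\nabla_jQ$.
For $0<i<\ell$ the relation $z_1\nabla_1^i=\nabla_1^iz_1-i\nabla_1^{i-1}$ shows that $-z_1/i$ is inverse to
\[
 \nabla_1:\ \nabla_1^{i-1}Q/\nabla_1^iQ\longrightarrow\nabla_1^iQ/\nabla_1^{i+1}Q .
\]
Hence $\dim Q=\ell\dim(Q/\nabla_1Q)$. Repeating this with the other variables gives $\dim H_\kappa=\mu$.
In the same way $H_\kappa^\vee$ is finite-dimensional.
Since $\delta_\kappa$ and its dual version are both surjective, the two dimensions agree.

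\emph{Step 2: the module $H_\cO$.}
Its $\pi$-torsion is a quotient of $H^{n-1}\DR(A_\kappa)=0$, so it is torsion-free.
Let $e_1,\dots,e_\mu\in H_\cO$ lift a basis of $H_\kappa$.
If $\sum c_ie_i$ is divisible by $\pi$, then so is every $c_i$.
Hence the $e_i$ are linearly independent, and an element of $H_\cO$ which lies in their $\K$-span lies in their $\cO$-span.
It follows that $\mu\le\dim H_\K$, and that $H_\cO$ is free of rank $\mu$ in the case of equality.
Conversely, if $H_\cO$ is finitely generated, then it is free and equality holds.
The same is true for $H^\vee_\cO$.

\emph{Step 3: (a) implies (b) and the formula.}
By step 2, both $H_\cO$ and $H^\vee_\cO$ are free of rank $\mu$. So $\delta_\cO$ is a square matrix.
By eq.~(\ref{basechange}) its images over $\kappa$, $\cO/N$ and $\C$ are $\delta_\kappa$, $\delta_{\cO/N}$ and $\delta_\C$.
As $\delta_\kappa$ is surjective, $\delta_\cO$ is invertible.
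By proposition~\ref{prop_complex} the pairing exists and $\ip{\varphi_L}{\,\cdot\,}=(-1)^n\delta_\cO^{-1}[\varphi_L]$, which gives (b).
By proposition~\ref{prop_local} the reduction of $\delta_\cO^{-1}[\varphi_L]$ modulo $N$ is $\lambda$. This is eq.~(\ref{main}).

\emph{Step 4: (b) implies (a).}
Choose a basis of $H^\vee_\K$ which consists of forms over $\cO$.
Pairing with it embeds the torsion-free module $H_\cO$ into $\cO^\nu$.
So $H_\cO$ is finitely generated, and step 2 gives $\mu=\nu$.
\end{proof}

For $n=1$ and $N=1$ the right-hand side of eq.~(\ref{main}) is the expression of \cite[Theorem 7]{Weinzierl}.
The hypotheses only say that the two sides make sense:
the finite critical locus is needed to define the residue, and (b) is needed to reduce the pairing modulo $N$.
Since $\bigcap_s\ell^s\cO=0$, the congruences for $N=\ell,\ell^2,\dots$ determine the intersection number.
It remains to show that suitable primes exist.

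\begin{theorem}\label{thm_primes}
Assume that the local exponents of some logarithmic model are transcendental over $\Q$.
Then for all but finitely many primes $\ell$ there is a ring $\cO$ with uniformiser $\ell$ for which the critical locus is finite and $\mu=\nu$.
If $r>1$, this may require a linear change of coordinates over $\cO$.
If $\K=\Q(y)$, one may take $\cO=\Z[y]_{(\ell)}$.
\end{theorem}
\begin{proof}
The model is defined, as in lemma~\ref{lem_log}, over a finitely generated ring $S$ with fraction field $\K$.
After inverting one element, a coefficient of $p$ is a unit, $S$ is smooth over $\Z$, and $S$ is flat over the polynomial ring $\Z[\sigma]$ for each local exponent $\sigma$.
If $\K=\Q(y)$, we can take for $S$ a localisation of $\Z[y]$.
Almost every prime $\ell$ is a non-unit of $S$. Let $\cO$ be the localisation of $S$ at a minimal prime over $\ell$.
By smoothness it is a discrete valuation ring with uniformiser $\ell$.
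By flatness the image of each $\sigma$ in $\kappa$ is transcendental over ${\mathbb F}_\ell$.
So all $\pm\sigma-k$ with $k\in\Z$ are units, and by lemma~\ref{lem_log} the modules $H_\cO$ and $H_\cO^\vee$ are finitely generated.

The $\nabla_j$ commute and are nilpotent on $Q$, and $Q/\sum_j\nabla_jQ=H_\kappa$ is finite-dimensional.
Hence $Q$ is finite-dimensional. For $r=1$ this says that the critical locus is finite.

Let $r>1$, and let $x$ be a point outside the finite support of $Q$.
The commuting matrices $\Psi_j^{(\ell)}(x)$ have no common null vector.
Therefore $\det\sum_jv_j^\ell\Psi_j^{(\ell)}(x)$ is a non-zero polynomial in $v$.
The matrix under this determinant represents $(\sum_jv_j\nabla_j)^\ell$.
As $\kappa$ is infinite, we can choose $n$ independent directions $v$ in succession, such that each determinant vanishes identically on no positive-dimensional component of the zero set of the preceding ones.
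In the corresponding coordinates the critical locus is finite.

In both cases step 2 above gives $\mu=\nu$.
\end{proof}

In the scalar case with indeterminate exponents, the assumption means that some $p_i$ has a zero or a pole along each $E_\alpha$.
This can always be arranged if the coordinates $z_j$ are among the $p_i$ \cite{Huh}, as for Feynman integrals with independent analytic regulators.
The argument is recalled in section~\ref{s_general}.

% -----------------------------------------------------------------------------
\section{A finite formula in characteristic zero}
\label{s_zero}

Eq.~(\ref{main}) uses one vector $\psi$ for all $\varphi_R$. Over $\C$ this is impossible for a non-zero class $[\varphi_L]$.
Indeed, $\Res(\psi\hR)$ depends only on finite jets of $\varphi_R$ at finitely many points of $X$.
By the Poincar\'e lemma and interpolation, these are also the jets of an exact form.
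A residue formula in characteristic zero must therefore depend on the poles of the forms. We now give such a formula.

We consider the scalar case, with a logarithmic model in which no $\sigma_\alpha$ is an integer. The pairing then exists \cite[\S2.1]{MH}.
Choose integers $a_\alpha,b_\alpha\ge0$ such that $\varphi_L$ and $\varphi_R$ have poles of order at most $a_\alpha+1$ and $b_\alpha+1$ along $E_\alpha$. Put
\begin{equation}
 d=\sum_\alpha(a_\alpha+b_\alpha),\qquad
 \beta(\hbar)=\prod_\alpha\prod_{k=-a_\alpha}^{b_\alpha}\left(1+\frac{k\hbar}{\sigma_\alpha}\right)=\sum_{i=0}^d\beta_i\hbar^i .
\end{equation}
The higher residue pairings $K^{(k)}$ are the global residues at $\omega_1=\dots=\omega_n=0$ defined by the formal expansion
\begin{equation}\label{higher}
 \sum_{k\ge0}K^{(k)}\hbar^k=(-1)^n\Res\left(\hR\,(\hbar\partial_1+\omega_1)^{-1}\cdots(\hbar\partial_n+\omega_n)^{-1}\hL\right).
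\end{equation}

\begin{theorem}\label{thm_zero}
Under these assumptions $\omega$ has finitely many critical points on $X$, and
\begin{equation}\label{finite}
 \ip{\varphi_L}{\varphi_R}=\frac{1}{\beta(1)}\sum_{i+k\le d}\beta_i\,K^{(k)} .
\end{equation}
\end{theorem}
\begin{proof}
Let $Y(\hbar)$ be $\hbar^{-n}$ times the intersection number for the twist $\omega/\hbar$.
The stationary phase formula \cite{MP,MH} says that $Y$ is a rational function with Taylor series (\ref{higher}).
We check this in our normalisation.
Work over $\cO=\K[\hbar]_{(\hbar)}$ with the operators $\hbar\partial_j\pm\omega_j$.
Sections~\ref{s_delta} and~\ref{s_local} are unchanged, except that $\delta_\C$ is now $\hbar^n$ times the map for the twist $\omega/\hbar$, as one sees by rescaling the $dz_j$.
The proof of lemma~\ref{lem_log}, with the units $\pm\sigma_\alpha-k\hbar$, shows that $H_\cO$ and $H_\cO^\vee$ are finitely generated.
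So their common reduction $A_\K/(\omega_1,\dots,\omega_n)$ is finite-dimensional.
Proposition~\ref{prop_local} applies over $\cO/\hbar^s$ with $f_j=\omega_j$.
Steps 2 and 3 in the proof of theorem~\ref{thm_main} now give an element of $\cO$ with Taylor series (\ref{higher}), whose value at every $\hbar$ transcendental over $\K$ is $Y(\hbar)$.

Next we bound the denominator. Put $\tau=1/\hbar$ and consider the complexes $W(\cdot)$ for $\tau\omega$ over $\C[\tau]$.
The form $\varphi_L$ defines a class in ${\mathbb H}^n(W(\sum a_\alpha E_\alpha))$. We lift it in three stages.
\begin{itemize}
\item After multiplication by $\prod_\alpha\prod_{k=1}^{a_\alpha}(\tau\sigma_\alpha-k)$ it lifts to $W(0)$, by lemma~\ref{lem_log}.
\item After multiplication by $\tau^n$ it lifts further to $W(-E)$. Indeed, $W(0)/W(-E)$ has a resolution with $n$ terms, whose $i$-th term is the sum of the restrictions of $W(0)$ to the $i$-fold intersections of the $E_\alpha$. On each of them $\tau$ is homotopic to zero, by the homotopy of lemma~\ref{lem_log}.
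\item After multiplication by $\prod_\alpha\prod_{k=1}^{b_\alpha}(\tau\sigma_\alpha+k)$ it lifts to $W(-E-B)$, where $B=\sum b_\alpha E_\alpha$.
\end{itemize}
The total factor is a non-zero constant times $\tau^{n+d}\beta(1/\tau)$.
The product of the lifted class with $\varphi_R$ lies in $H^n(\bar X,\Omega^n_{\bar X})[\tau]=\C[\tau]$.
If no $\tau\sigma_\alpha$ is an integer, all these complexes compute cohomology with compact support, and the product is the integral which defines the intersection number.

For these values of $\tau$, which include $\tau=1$, the function $\hbar^{-d}\beta(\hbar)Y(\hbar)$ is therefore given by one polynomial in $1/\hbar$.
As $Y$ is regular at $\hbar=0$, the product $\beta Y$ is a polynomial in $\hbar$ of degree at most $d$.
It equals $\sum_{i+k\le d}\beta_iK^{(k)}\hbar^{i+k}$, and we set $\hbar=1$.
\end{proof}

For $d=0$ we recover the formula of \cite{Mizera,MH} for logarithmic forms.
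The model enters eq.~(\ref{finite}) only through the numbers $\sigma_\alpha$, $a_\alpha$ and $b_\alpha$.

% -----------------------------------------------------------------------------
\section{Arbitrary polynomials and arbitrary exponents}
\label{s_general}

We return to the general setting of section~\ref{s_notation} and make no further assumption.
The exponents may be resonant, and the critical points may be non-isolated or lie at infinity.

We introduce new indeterminates $c_1,\dots,c_n$, $\rho_0$ and $\rho=(\rho_1,\dots,\rho_n)$, and put
\begin{equation}\label{regulated}
 X'=X\setminus\bigcup_j\{z_j=c_j\},\qquad
 \Omega'=\Omega+d\ln\Big(p^{\rho_0}\prod_j(z_j-c_j)^{\rho_j}\Big).
\end{equation}
A prime will mark the objects attached to $(X',\Omega')$.
The functions $p,z_1-c_1,\dots,z_n-c_n$ embed $X'$ as a closed subvariety of $(\C^*)^{n+1}$.
Choose a logarithmic model on which this embedding extends to a morphism to $({\mathbb P}^1)^{n+1}$.
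Every boundary divisor is mapped outside the torus, so one of the $n+1$ functions has a zero or a pole along it.
The local exponents of $\Omega'$ are therefore transcendental.
By theorem~\ref{thm_primes} the pairing $\ip{\,\cdot\,}{\,\cdot\,}'$ exists and is given by eq.~(\ref{main}). In the scalar case it is also given by eq.~(\ref{finite}).

By eqs.~(\ref{basechange}) and~(\ref{inverse}), its values are rational functions which do not depend on how the indeterminates are realised in $\C$.
We may thus take the $|c_j|$ as large as we like.
From now on we regard $\rho_0$ and $\rho$ as variables over $\C$.

Let $\lim$ denote the iterated limit in which first $\rho_0\to0$, then $\rho_1\to0$, and so on.
The rational functions with a finite limit form a valuation ring $\cR\subset\C(\rho_0,\rho)$.
Those with limit zero form its maximal ideal ${\mathfrak n}$.

Let $\cB$ and $\cB^\vee$ be finite sets of forms on $X'$, independent of $\rho_0$ and $\rho$, which span $H'_\C$ and $H'^\vee_\C$ at $\rho_0=0$, $\rho=0$.
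Consider the minors of the matrix $\ip{\cB}{\cB^\vee}'$, including the empty minor $1$.
We call a non-zero minor \emph{dominant} if every minor divided by it has a finite limit.
A dominant minor exists because $\cR$ is a valuation ring.
Let $G_{ij}=\ip{e_i}{h_j}'$ be a submatrix of smallest size whose determinant is dominant.

\begin{lemma}\label{lem_lift}
For every linear form $\lambda$ on $H_\C^\vee$ there is an $\cR$-linear form $\tilde\lambda:H'^\vee_\cR\to\cR$ such that $\lim\tilde\lambda(\varphi_R)=\lambda(\varphi_R)$ for all forms $\varphi_R$ on $X$.
\end{lemma}
\begin{proof}
Let $S$ be the local ring of $\C[\rho_0,\rho]$ at the origin.
Let $S_0=S/(\rho_0)$, and let $S_1$ be the localisation of $S$ at $(\rho_0)$.
By lemma~\ref{lem_log}, $H'^\vee$ is finitely generated over $S$, and hence over $S_0$ and $S_1$.

The form $\lambda$ is integration over a compact twisted cycle in $X$.
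The twisted homology is finite-dimensional and the $|c_j|$ are large, so we can choose this cycle inside the polydisc $|z_j|<|c_j|$.
There $\prod_j(1-z_j/c_j)^{-\rho_j}$ is single-valued.
Inserting this factor into the integral gives an $S_0$-linear map $H'^\vee_{S_0}\to\C[[\rho]]$, which at $\rho=0$ restricts to $\lambda$.
As $\C[[\rho]]$ is flat over $S_0$, this map is a $\C[[\rho]]$-linear combination of $S_0$-valued linear forms.
We replace the coefficients by their constant terms.
This gives $\lambda_0:H'^\vee_{S_0}\to S_0$ with the same values at $\rho=0$.

We now set $\rho_0=0$ and use the basis $dz_j/(z_j-c_j)$ of one-forms, as in \cite{LS}.
The de Rham complex over $\C[\rho]$ becomes the Koszul complex of the operators $T_j-\rho_j$, where the $T_j=(z_j-c_j)\nabla^\vee_j$ commute and do not involve $\rho$.
Up to sign the $j$-th operator is monic in $\rho_j$, so these operators form a regular sequence.
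The cohomology in degree $n-1$ thus vanishes over $\C[\rho]$, and hence over the residue field $\C(\rho)$ of $S_1$.
It follows that $H'^\vee_{S_1}$ is torsion-free, and therefore free over the discrete valuation ring $S_1$.

Consequently $\lambda_0$ lifts to a linear form $\tilde\lambda:H'^\vee_{S_1}\to S_1$.
On a form which is independent of $\rho_0$ and $\rho$, its value at $\rho_0=0$ is the value of $\lambda_0$ and lies in $S_0$.
So $\tilde\lambda$ takes values in $\cR$ on these forms, with the required limit.
As they generate $H'^\vee_\cR$, the $\C(\rho_0,\rho)$-linear extension of $\tilde\lambda$ is the desired form.
\end{proof}

\begin{theorem}\label{thm_general}
For all admissible forms $\varphi_L$ and $\varphi_R$ on $X$,
\begin{equation}\label{schur}
 \ip{\varphi_L}{\varphi_R}=\lim\Big(\ip{\varphi_L}{\varphi_R}'-\sum_{i,j}\ip{\varphi_L}{h_j}'\,(G^{-1})_{ji}\,\ip{e_i}{\varphi_R}'\Big).
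\end{equation}
\end{theorem}
\begin{proof}
Denote the bracket by $J(\varphi_L,\varphi_R)$. It is a bilinear form.
Its values on $\cB\times\cB^\vee$ are zero or, up to sign, minors divided by $\det G$. They therefore lie in $\cR$.
By lemma~\ref{lem_log} and Nakayama's lemma, $\cB$ and $\cB^\vee$ generate $H'_\cR$ and $H'^\vee_\cR$.
So $J$ takes values in $\cR$ on these modules.
The entries of $G^{-1}$ are, up to sign, smaller minors divided by $\det G$. They lie in ${\mathfrak n}$, because no smaller minor is dominant.

Let $\eta$ be a representative of $\varphi_L$ with compact support, and let $\tilde\lambda$ be the lift of $\lambda_\eta$ given by lemma~\ref{lem_lift}.
Put $x=(-1)^n\delta'_\cR(\tilde\lambda)\in H'_\cR$.
By eqs.~(\ref{basechange}) and~(\ref{inverse}), $\ip{x}{\,\cdot\,}'=\tilde\lambda$ takes values in $\cR$.
The construction of $\delta$ uses only the values of a linear form on polynomial vectors, and it commutes with inverting further polynomials.
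Hence $x$ reduces modulo ${\mathfrak n}$ to the restriction to $X'$ of $(-1)^n\delta_\C(\lambda_\eta)=[\varphi_L]$.
In the same way there is $y\in H'^\vee_\cR$ which reduces to $[\varphi_R]$ and for which $\ip{\,\cdot\,}{y}'$ takes values in $\cR$.
Modulo ${\mathfrak n}$ we obtain
\[
 J(\varphi_L,\varphi_R)\equiv J(x,y)\equiv\ip{x}{y}'=\tilde\lambda(y)\equiv\tilde\lambda(\varphi_R)\equiv\lambda_\eta(\varphi_R).
\]
This is eq.~(\ref{schur}).
\end{proof}

% -----------------------------------------------------------------------------
\section{The algorithm}
\label{s_algorithm}

\begin{itemize}
\item[] \textbf{Input:} The connection $\Omega$ and two admissible forms $\varphi_L$, $\varphi_R$.
\item[] \textbf{Output:} Their intersection number.
\end{itemize}
\begin{itemize}
\item[1)] Regularisation: Unless the assumption of theorem~\ref{thm_primes} is known to hold, pass to the connection in eq.~(\ref{regulated}) and choose the sets $\cB$ and $\cB^\vee$.
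\item[2)] Choice of a prime: Find $\ell$, and for $r>1$ linear coordinates, with a finite critical locus and $\mu=\nu$. Almost every prime will do.
\item[3)] Global residue: For a power $N$ of $\ell$ compute the $\Psi_j$ from eq.~(\ref{def_Psi}), and evaluate eq.~(\ref{main}) with eq.~(\ref{def_res}). As $N$ grows, the results converge $\ell$-adically to the exact value.
\item[4)] Removal of the regulators: If they were introduced, apply eq.~(\ref{schur}) to the exact values.
\end{itemize}
As in other modular methods, stopping at a finite $N$ and applying rational reconstruction requires a bound on the size of the answer. I do not prove such a bound.
In the scalar case steps 2) and 3) may be replaced by eq.~(\ref{finite}), which needs no reconstruction but does need the orders along the $E_\alpha$.

% -----------------------------------------------------------------------------
\section{Examples}
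\label{s_examples}

\subsection{A double pole, modulo two}

Let $u=z^a(1-z)^b$ with indeterminates $a$ and $b$, and let $\varphi_L=dz/z^2$, $\varphi_R=dz/z$.
Solving $\nabla\psi=\varphi_L$ near $z=0$ gives $\ip{\varphi_L}{\varphi_R}=b/(a(a-1))$.
The formula for simple poles would give $K^{(0)}=b/a^2$.

Put $a'=a^2+a$ and $b'=b^2+b$. Modulo $2$ we have $\mu=\nu=1$ and
\begin{equation}
 \Psi^{(2)}\equiv\frac{(a'+b')z^2+a'}{z^2(z+1)^2},\qquad
 \frac{\hR\nabla\hL}{\Psi^{(2)}}\equiv\frac{(a+b)z^2+bz+a}{z^2\left((a'+b')z^2+a'\right)} .
\end{equation}
To evaluate the residue we substitute $z^2=a'/(a'+b')$ in $((a+b)z^2+bz+a)/z^2$, take the coefficient of $z$ and divide by $a'+b'$.
The result is $b/a'$, which is $b/(a(a-1))$ modulo $2$.

In theorem~\ref{thm_zero} we have $d=1$, $\beta=1-\hbar/a$ and $K^{(1)}=b/a^3$. Eq.~(\ref{finite}) returns $b/(a(a-1))$.

\subsection{A degenerate critical point}

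Let $p=1+z_1^2+z_2^3$ and $u=p^\gamma$ with an indeterminate $\gamma$. Let $\hL=1$ and $\hR=z_2$.
The only critical point is the origin. It is degenerate, with multiplicity $\nu=2$.
For $\ell\ge5$, eq.~(\ref{Jacobson}) gives $\Psi_1\equiv2(\gamma^\ell-\gamma)z_1^\ell/p^\ell$ and $\Psi_2\equiv3(\gamma^\ell-\gamma)z_2^{2\ell}/p^\ell$.
Hence $\mu=2$, and theorem~\ref{thm_main} says that
\begin{equation}
 \ip{\varphi_L}{\varphi_R}\equiv\frac{\mbox{coefficient of }z_1^{\ell-1}z_2^{2\ell-2}\mbox{ in }u^{-1}\partial_1^{\ell-1}\partial_2^{\ell-1}u}{6(\gamma^\ell-\gamma)^2}\pmod\ell .
\end{equation}
For $\ell=5$ only the terms $z_1^4z_2^9$ of $u$ and $z_1^4z_2^3$ of $u^{-1}$ contribute.
For $\ell=7$ only the terms $z_1^6z_2^6$ of $u$ and $z_1^6z_2^{12}$ of $u^{-1}$ contribute. We find
\begin{equation}
 \ip{\varphi_L}{\varphi_R}\equiv\frac{1}{(\gamma+3)(\gamma+4)}\pmod5,\qquad
 \ip{\varphi_L}{\varphi_R}\equiv\frac{-1}{(\gamma+1)(\gamma+2)}\pmod7 .
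\end{equation}
Both agree with the value
\begin{equation}
 \ip{\varphi_L}{\varphi_R}=\frac{36\gamma}{(6\gamma+5)(6\gamma-1)(6\gamma-7)},
\end{equation}
which one obtains from local solutions by integrating out $z_1$ and then $z_2$.

\subsection{A twist without critical points}

The regulators of section~\ref{s_general} cannot always be omitted.
Let $p=1+z_1+z_1^2z_2$ and $u=p^\gamma$ with an indeterminate $\gamma$.
There is no critical point, in any characteristic.

Over $z_1\neq0$ the variety $X$ is a trivial $\C^*$-bundle whose fibres have no twisted cohomology.
So $H_c^2$ is that of the line $z_1=0$, and by duality $\nu=1$.
For the same reason the map $H_c^2\to H_\C$ may be computed over a small disc around $z_1=0$.
There $p=(1+z_1)(1+z_1^2w)$ with $w=z_2/(1+z_1)$, and the first factor has no monodromy.
The local system is thus the pull-back of that of $(1+xw)^\gamma$ under the finite map $x=z_1^2$.
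For $(1+xw)^\gamma$ we also have $\nu=1$, and the pairing exists because the conic is smooth and transversal to the line at infinity.
Pull-back under a finite map is injective on cohomology, with or without compact support.
Hence the pairing exists for $u$ and is non-zero, although every residue at the critical points vanishes.
Here $\mu=0<\nu$ for all $\ell$, and the intersection numbers are given by theorem~\ref{thm_general}.

% -----------------------------------------------------------------------------
\section{Conclusions}
\label{s_conclusions}

Modulo a prime power, the intersection number of twisted cocycles is one global residue, whatever the number of variables and the order of the poles.
In characteristic zero a finite combination of global residues takes its place for non-resonant scalar twists.
With regulators these formulae give every intersection number which is defined.
I have not implemented the method and make no claim about its speed.
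The residue in eq.~(\ref{main}) involves $N^n\nu$ critical points in the scalar case, counted with multiplicity, so an implementation should work with small primes.

\end{document}
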